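\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{A Phased Straight Array of Spacecraft \\ for Gravitational Wave Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a gravitational wave (GW) detector made of $N$ equally spaced spacecraft on a line. Each spacecraft sends a laser beam in each direction, in phase with the light already traveling that way, so that all upstream beams add coherently at every receiver. This extends the three-spacecraft ``SyZyGy'' of Estabrook, Armstrong, Tinto and Folkner. We find all laser-noise-free data combinations of the array, prove that its phase-locking errors do not accumulate along the line, and bound its optimal signal-to-noise ratio from both sides at every frequency and source direction. At fixed total length, and with the same power and aperture per telescope, the shot-noise-limited strain sensitivity improves as $N^{3/2}$. We prove that no single-pass, far-field array of any shape has a larger exponent, and that networks of point-to-point links, such as sets of LISA-type triangles, cannot exceed $N^{1/2}$. With the noise levels assumed for SyZyGy, twelve spacecraft reach a $5\sigma$ one-year sensitivity of $2.5\times10^{-24}$. This is 11.7 times better than SyZyGy's best, and beyond the reach of any point-to-point network of twelve such spacecraft. The results hold for an ideal array at rest. The steep low-frequency response of SyZyGy remains, and tight transverse formation control is required.
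\end{abstract}

\maketitle

\section{Introduction}

Spacecraft that exchange laser beams can detect gravitational waves even when their lasers are very noisy, because suitably delayed sums of the phase readouts cancel the laser noise. This is time-delay interferometry (TDI) \cite{AET,TD}. Above the band dominated by proof mass noise, the fundamental remaining noise is shot noise. On a diffraction-limited link the displacement equivalent of shot noise grows in proportion to distance, as does the signal. The best strain sensitivity is therefore fixed by laser power, wavelength and aperture, whatever the arm length \cite{LHH,Barke}.

Estabrook, Armstrong, Tinto and Folkner \cite{SyZyGy} applied TDI to three spacecraft on a line. Their array, SyZyGy, needs one proof mass per spacecraft and has one GW-sensitive combination, the unequal-arm Michelson $X$. For an array about a light-second long they quoted a sensitivity of $\simeq 2.5\times10^{-23}$, in the band between LISA and the ground-based detectors. Chen and Kawamura \cite{CK} later proved that no number of collinear stations can cancel proof mass noise as well as laser noise without losing the signal. We know of no improvement on the sensitivity of the straight configuration itself.

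Other laser proposals for this band, which remains of great interest \cite{Berti}, use stronger lasers and larger telescopes, resonant arms, or several triangles \cite{BBO,DECIGO}. Optimal use of the TDI combinations of one triangle gains a modest factor \cite{Prince}. Adding triangles gains the square root of their number.

A straight array has a resource that these designs do not use: a beam aimed at the next spacecraft also illuminates all those behind it. If every spacecraft transmits in phase with the light passing it, these beams add in amplitude everywhere downstream, at no cost in power. The ingredients of this scheme are known. It is the principle of the end-fire antenna \cite{HW}, and coherent relaying by all upstream nodes has been studied in communication theory \cite{XK}. Phase-locked transponders are standard in TDI \cite{lock}, and rows of test masses on one laser baseline have been proposed for atom interferometry \cite{Chaibi}. The difficulty here is that every transponder passes its own locking error to all the others. It is not evident that the coherent gain survives these errors and the removal of laser noise. We show that it does.

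Section II gives the data and all their laser-noise-free combinations. Section III proves the inequality that controls the locking errors, and Section IV gives the GW response. Section V contains the main results: the sensitivity bounds (\ref{main}), the $N^{3/2}$ law with explicit constants (\ref{gammaN}), and the limits (\ref{limits}) for arrays of arbitrary shape. Section VI discusses tolerances and limitations.

\section{Analysis}

We set $c=1$. Spacecraft $j=0,\dots,n$ is at $x_j=j\ell$ along the unit vector $\hat n$. Here $N=n+1\ge3$, and the total length is $L=n\ell$. Each spacecraft has one proof mass and a telescope facing each neighbor. As in \cite{SyZyGy}, the array is at rest in a flat background and all perturbations are treated to first order. Fourier components vary as $e^{i\omega t}$, with $\omega=2\pi f$, and we write
\begin{equation}
\phi=\omega\ell,\qquad H_j=\sum_{m=1}^j\frac1m,\qquad H_0=0 .
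\end{equation}

We make three instrumental assumptions.
\begin{enumerate}
\item All telescopes transmit the same power and lie in one another's far field, so a beam's amplitude falls as $1/r$ with distance $r$. Obscuration by intermediate spacecraft is neglected.
\item Each receiver adds independent white noise to the incident field, as shot noise does when the local oscillator is strong. A single beam from distance $r$ is then read with the fractional frequency noise spectrum $\omega^2\epsilon^2r^2$. This is the optical path noise law of \cite{SyZyGy}, where $\epsilon=(20\ {\rm pm\,Hz^{-1/2}})/(5\times10^9\ {\rm m})=4\times10^{-21}\ {\rm Hz}^{-1/2}$.
\item The proof mass velocities $v_j$ along $\hat n$ are independent noises with spectrum $S_{\rm loc}$. Any error of the on-board metrology is included in $S_{\rm loc}$.
\end{enumerate}

Spacecraft $0$ starts a beam toward $+\hat n$. Each later spacecraft locks its own forward beam to the total light it receives from behind. A fixed offset compensates the diffraction phase, so that the far field of the new beam is in phase with the passing wave. By induction, all forward beams arrive in phase at every downstream receiver. This does not require the separations to be controlled to a wavelength, because the new beam and the passing wave travel the same remaining distance. The backward beams, started by spacecraft $n$, are treated in the same way.

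Let $C_j^\pm$ be the fractional frequency fluctuations of the beams sent toward $\pm\hat n$, in the rest frame of proof mass $j$. At the two ends, the unused beam is only a local oscillator. The $C_j^\pm$ contain laser noise, optical bench motion and the action of the locks, and we treat them as arbitrary functions. Their difference
\begin{equation}
z_j=\tfrac12\,(C_j^+-C_j^-)
\end{equation}
is measured on board, from the beat between the two beams and the velocity of the bench relative to the proof mass.

For a plane wave ${\bf h}$ traveling along $\hat k$, put
\begin{equation}
\mu=\hat k\cdot\hat n,\qquad
\Psi(t)=\frac{\hat n\cdot{\bf h}(t)\cdot\hat n}{2(1-\mu^2)},\qquad
\Psi_j(t)=\Psi(t-\mu x_j).
\end{equation}
A one-way link toward $\pm\hat n$ has the GW Doppler shift $(1\pm\mu)(\Psi_{\rm emission}-\Psi_{\rm reception})$ \cite{EW}. Define
\begin{equation}
U_j=C_j^++v_j+(1+\mu)\Psi_j,\qquad V_j=C_j^--v_j+(1-\mu)\Psi_j .
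\end{equation}
A forward beam from $p$ to $j$, compared with the local forward beam, would by itself give the readout $U_p(t-(j-p)\ell)-U_j(t)$. Backward beams give the corresponding differences of the $V_j$. Also
\begin{equation}
z_j=\tfrac12(U_j-V_j)-v_j-\mu\Psi_j . \label{z}
\end{equation}

The phase of a sum of nearly in-phase fields is the amplitude-weighted mean of their phases. The forward readout on spacecraft $j\ge1$ is therefore
\begin{equation}
y_j^+(t)=\frac1{H_j}\sum_{p<j}\frac{U_p(t-(j-p)\ell)-U_j(t)}{j-p}+\text{noise}. \label{y}
\end{equation}
The received amplitude is $H_j$ times that of a nearest-neighbor beam. The noise in (\ref{y}) thus has spectrum $S_1/H_j^2$, where
\begin{equation}
S_1=\omega^2\epsilon^2\ell^2 .
\end{equation}
The backward readouts $y_j^-$ are the mirror image of (\ref{y}). The $y_j^\pm$ are the error signals of the locks. They are recorded, so the loop gains will not enter our results.

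In the Fourier domain set $R_j=e^{ij\phi}U_j$ and $\Lambda_j=e^{ij\phi}V_{n-j}$, and rescale the readouts. For $j=1,\dots,n$,
\begin{eqnarray}
s_j^+&\equiv&-H_je^{ij\phi}\,y_j^+=(MR)_j+\eta_j^+,\nonumber\\
s_j^-&\equiv&-H_je^{ij\phi}\,y_{n-j}^-=(M\Lambda)_j+\eta_j^- . \label{s}
\end{eqnarray}
The $\eta_j^\pm$ are independent noises of spectrum $S_1$, and $M$ is the real $n\times N$ matrix defined by
\begin{equation}
(MR)_j=\sum_{p<j}\frac{R_j-R_p}{j-p}. \label{M}
\end{equation}
It annihilates constant vectors, and its last $n$ columns form a triangular matrix with diagonal entries $H_j$. Hence $M$ is onto, and $M^Ta=u$ is solvable exactly when $\sum_ju_j=0$. The solution is then unique, and follows from
\begin{equation}
a_p=\frac1{H_p}\Big(u_p+\sum_{j>p}\frac{a_j}{j-p}\Big),\qquad p=n,n-1,\dots,1 . \label{rec}
\end{equation}

The general linear combination of the data is
\begin{equation}
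Z=\sum_{j=0}^n w_jz_j-\frac12\sum_{j=1}^n a_js_j^++\frac12\sum_{j=1}^n b_js_j^- .
\end{equation}
By (\ref{z}) and (\ref{s}), it is free of all the $C_j^\pm$ if and only if
\begin{equation}
(M^Ta)_j=w_je^{-ij\phi},\qquad (M^Tb)_j=w_{n-j}e^{-ij\phi}. \label{ab}
\end{equation}
The laser-noise-free combinations therefore correspond one-to-one to the weight vectors satisfying
\begin{equation}
\sum_jw_je^{ij\phi}=\sum_jw_je^{-ij\phi}=0 . \label{adm}
\end{equation}
We call such weights admissible. For them,
\begin{equation}
Z=-\sum_jw_j(v_j+\mu\Psi_j)-\frac12\sum_j(a_j\eta_j^+-b_j\eta_j^-). \label{Z}
\end{equation}
The wave enters exactly as a proof mass velocity $\mu\Psi_j$ would, in agreement with \cite{CK}.

When $\sin\phi\ne0$ the admissible weights form a space of dimension $N-2$. A basis is given by the triples $(1,-2\cos\phi,1)$ placed on consecutive spacecraft. In the limit of tight locks, $y_j^\pm\to0$, the corresponding combinations are simply
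\begin{equation}
Y_j(t)=z_{j-1}(t-\ell)+z_{j+1}(t-\ell)-z_j(t)-z_j(t-2\ell),\qquad j=1,\dots,n-1 .
\end{equation}
For finite loop gain, Eq.~(\ref{rec}) adds a finite sum of delayed error signals to each $Y_j$.

\section{Noise Transfer Functions}

From (\ref{Z}), the noise spectrum of an admissible combination is
\begin{equation}
S_Z=S_{\rm loc}\|w\|^2+\tfrac14S_1\big(\|a\|^2+\|b\|^2\big), \label{SZ}
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. In an ordinary relay chain, where each spacecraft uses only its neighbor's beam, the locking errors add as a random walk. The ratio $\|a\|^2/\|w\|^2$ can then be of order $N^2$. In the phased array it is less than one. This follows from the inequality
\begin{equation}
\|MR\|^2\ \ge\ \frac Nn\sum_{j=0}^n|R_j-\bar R|^2 , \label{ineq}
\end{equation}
valid for every complex vector $R$ with mean $\bar R$. We prove it in three steps, by a convexity argument of the kind used for Hardy's inequality \cite{HLP}.

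\emph{Change of variables.} For $j\ge1$ let $e_j=R_j-j^{-1}\sum_{p<j}R_p$. Appending $R_j$ to $R_0,\dots,R_{j-1}$ raises the sum of squared deviations from the mean by $j|e_j|^2/(j+1)$. Thus
\begin{equation}
\sum_{j=0}^n|R_j-\bar R|^2=\sum_{m=1}^n\frac m{m+1}|e_m|^2 . \label{helmert}
\end{equation}
With $d_m=R_m-R_{m-1}$ we have $je_j=\sum_{m\le j}md_m$, so $md_m=me_m-(m-1)e_{m-1}$. Define
\begin{equation}
g_{jm}=\frac1m\sum_{p=0}^{m-1}\frac1{j-p}\quad(1\le m\le j),\qquad g_{j,j+1}=0 .
\end{equation}
Then (\ref{M}) becomes
\begin{equation}
(MR)_j=\sum_{m=1}^jg_{jm}\,md_m=\sum_{m=1}^jA_{jm}e_m,\qquad A_{jm}=m\,(g_{jm}-g_{j,m+1}).
\end{equation}

\emph{Rows of $A$.} The number $g_{jm}$ is the mean of the first $m$ terms of an increasing sequence that starts at $1/j$. So $g_{jm}\ge1/j$, and $A_{jm}<0$ for $m<j$, while $A_{jj}=H_j$. The row sum is $\beta_j=\sum_mA_{jm}=\sum_mg_{jm}\ge1$. We can write
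\begin{equation}
A_{jj}e_j=\beta_j\,\frac{(MR)_j}{\beta_j}+\sum_{m<j}|A_{jm}|\,e_m,\qquad
A_{jj}=\beta_j+\sum_{m<j}|A_{jm}| .
\end{equation}
This exhibits $e_j$ as a weighted mean of $(MR)_j/\beta_j$ and the earlier $e_m$. Convexity of $|\cdot|^2$ gives
\begin{equation}
\sum_{m=1}^jA_{jm}|e_m|^2\le\frac{|(MR)_j|^2}{\beta_j}\le|(MR)_j|^2 . \label{row}
\end{equation}

\emph{Columns of $A$.} Let $G_m=\sum_{j=m}^ng_{jm}$, with $G_N=0$. The column sums are $t_m=\sum_{j=m}^nA_{jm}=m(G_m-G_{m+1})$. Using $\sum_{k<q}H_k=q(H_q-1)$, we find for $1\le m\le N$
\begin{equation}
mG_m=\sum_{p=0}^{m-1}(H_{n-p}-H_{m-1-p})=NH_N-(N-m)H_{N-m}-mH_m .
\end{equation}
It follows that $(m+1)G_{m+1}=mG_m+H_{n-m}-H_m$, and hence
\begin{equation}
(m+1)\,t_m=mG_m+mH_m-mH_{n-m}=N(H_n-H_{n-m})\ge\frac{Nm}{n}. \label{col}
\end{equation}
Summing (\ref{row}) over $j$ gives $\|MR\|^2\ge\sum_mt_m|e_m|^2$. Together with (\ref{col}) and (\ref{helmert}), this proves (\ref{ineq}).

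Now suppose $M^Ta=u$, and choose $R$ with $MR=a^*$. Since $\sum_ju_j=0$,
\begin{equation}
\|a\|^2=\sum_ju_j(R_j-\bar R)\le\|u\|\,\sqrt{n/N}\,\|a\| .
\end{equation}
In the other direction, the absolute row and column sums of $M$ are at most $2H_n$, so its operator norm is at most $2H_n$. Applying both facts to (\ref{ab}),
\begin{equation}
\frac{\|w\|^2}{4H_n^2}\ \le\ \|a\|^2,\ \|b\|^2\ \le\ \frac nN\|w\|^2 . \label{abound}
\end{equation}
Every laser-noise-free combination, at every frequency, therefore obeys
\begin{equation}
\Big(S_{\rm loc}+\frac{S_1}{8H_n^2}\Big)\|w\|^2\ \le\ S_Z\ \le\ \Big(S_{\rm loc}+\frac{nS_1}{2N}\Big)\|w\|^2 . \label{noise}
\end{equation}
However long the array, its shot noise is no worse than an independent error at each proof mass of the size set by \emph{one} spacing $\ell$.

\section{Gravitational Wave Signal Response}

By (\ref{Z}), the signal in a combination is
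\begin{equation}
Z^{gw}=-\mu\Psi\sum_jw_je^{-ij\mu\phi}.
\end{equation}
Conditions (\ref{adm}) say that $w$ is orthogonal to the two vectors $(e^{\pm ij\phi})$. Therefore
\begin{equation}
\max_{w\ \rm admissible}\frac{|Z^{gw}|^2}{\|w\|^2}=\mu^2|\Psi|^2D_N, \label{maxsig}
\end{equation}
where $D_N(\phi,\mu)$ is the squared distance of the vector $(e^{-ij\mu\phi})$ from their span.

Measured from the center of the array, the cosine and sine vectors spanning this plane are orthogonal. Put $K(\theta)=\sin(N\theta/2)/\sin(\theta/2)$ and $K_\pm=K((1\pm\mu)\phi)$. Projecting on those two vectors gives, for $\sin\phi\ne0$,
\begin{equation}
D_N=N-\frac{(K_-+K_+)^2}{2\,[N+K(2\phi)]}-\frac{(K_--K_+)^2}{2\,[N-K(2\phi)]}. \label{D}
\end{equation}

Two limits are useful. First, let $N\to\infty$ at fixed $\kappa=\omega L>0$. Then $D_N/N$ tends to the squared distance $d(\kappa,\mu)$ in $L^2[0,1]$ of $e^{-i\kappa\mu x}$ from the span of $e^{\pm i\kappa x}$. The three exponentials are linearly independent for $|\mu|<1$, so there $d>0$.

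Second, take the long-wavelength limit $\omega L\ll1$. We have
\begin{equation}
e^{-ij\mu\phi}-\cos j\phi+i\mu\sin j\phi=\tfrac12(1-\mu^2)j^2\phi^2+O(\phi^3),
\end{equation}
and the plane tends to that of the linear functions of $j$. The squared distance of $(j^2)$ from that plane is $N(N^2-1)(N^2-4)/180$. Hence
\begin{equation}
D_N\to\frac{N(N^2-1)(N^2-4)}{720}\,(1-\mu^2)^2\phi^4 . \label{lwl}
\end{equation}
The power of frequency is the same for every $N$, and is the one behind the $f^3$ response of $X$ found in \cite{SyZyGy}.

\section{Gravitational Wave Sensitivity}

Let ${\cal S}$ be the largest value of $|Z^{gw}|^2/S_Z$ over all laser-noise-free combinations. It is the optimal squared signal-to-noise ratio per unit time for a sinusoidal wave from a given direction, in the sense of \cite{Prince}. Equations (\ref{noise}) and (\ref{maxsig}) give our main result. For all $N\ge3$, all frequencies and all directions,
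\begin{equation}
\frac{\mu^2|\Psi|^2D_N}{S_{\rm loc}+\dfrac{n}{2N}\,\omega^2\epsilon^2\ell^2}
\ \le\ {\cal S}\ \le\
\frac{\mu^2|\Psi|^2D_N}{S_{\rm loc}+\dfrac{1}{8H_n^2}\,\omega^2\epsilon^2\ell^2}. \label{main}
\end{equation}

To compare detectors we average over the sky and the polarization angle, and define
\begin{equation}
\Gamma=\frac{\epsilon^2\langle{\cal S}\rangle}{h^2},\qquad h^2=|h_+|^2+|h_\times|^2 .
\end{equation}
The polarization average of $|\Psi|^2$ is $h^2/8$, and $\mu$ is uniform on $[-1,1]$. The $5\sigma$ one-year sensitivity is $5\epsilon\sqrt{B/\Gamma}$, with $B=1$ cycle/year. Values of $\Gamma$ below are for the shot-noise limit $S_{\rm loc}=0$.

In that limit (\ref{main}) gives $\Gamma\ge Nn\langle\mu^2D_N\rangle/(4\kappa^2)$. By the first limit of Section IV and Fatou's lemma,
\begin{equation}
\liminf_{N\to\infty}\frac{\Gamma}{N^3}\ \ge\ \frac{\langle\mu^2d(\kappa,\mu)\rangle}{4\kappa^2}>0 . \label{scaling}
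\end{equation}
At fixed length, the strain sensitivity thus improves at least as $N^{3/2}$ at every frequency.

\subsection{Comparison with SyZyGy}

The signal and noise of $X$ are given in \cite{SyZyGy} for arms $L_2$, $L_3$ and $L_1=L_2+L_3$. Up to a common factor, its signal and proof mass noise are those of (\ref{Z}) with the three weights
\begin{equation}
w=(\sin\omega L_3,\ -\sin\omega L_1,\ \sin\omega L_2),
\end{equation}
the first and second being a distance $L_2$ apart. With the same factor removed, its optical noise is
\begin{equation}
S_X^{\rm opt}=\tfrac12\,\omega^2\epsilon^2\,(L_2^2\sin^2\omega L_3+L_3^2\sin^2\omega L_2). \label{SX}
\end{equation}

If $L_2$ and $L_3$ are multiples of $\ell$, these weights are admissible in the phased array of length $L_1$. They satisfy $\|w\|^2\le3(\sin^2\omega L_2+\sin^2\omega L_3)$. By (\ref{noise}), the phased array then reproduces the signal and proof mass noise of $X$, with the optical noise spectrum divided by at least $\min(L_2,L_3)^2/(3\ell^2)$. Once both arms are at least $2\ell$, it is better than $X$ at every frequency and in every direction where $X$ responds.

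Phasing helps even for $N=3$. For $w=(1,-2\cos\phi,1)$, Eq.~(\ref{rec}) gives $a_2=\frac23e^{-2i\phi}$, $a_1=-1-\frac13e^{-2i\phi}$, and $b=a$. The optical noise is $S_1(7+3\cos2\phi)/9$, against $S_1$ for $X$. It is lower by a factor $9/4$ at $\phi=\pi/2$, and is never higher by more than a factor $10/9$.

At long wavelengths, (\ref{lwl}) and (\ref{main}) give the gain in ${\cal S}$ over an equal-arm SyZyGy of the same length. Where proof mass noise dominates, the gain is $2N(N+1)(N^2-4)/[15(N-1)^3]$. Where shot noise dominates, it is at least $N^2(N+1)(N^2-4)/[90(N-1)^2]$. For $N=12$ these are $2.2$ and $24$.

For the peak sensitivity, we note that an equal-arm SyZyGy with $\varphi=\omega L/2$ has
\begin{equation}
\Gamma_X=\frac1{2\varphi^2}\int_0^1\mu^2(\cos\mu\varphi-\cos\varphi)^2\,d\mu .
\end{equation}
This elementary integral has the maximum $0.0146$, near $\varphi=1.95$. The corresponding sensitivity is $2.9\times10^{-23}$, close to the approximate value quoted in \cite{SyZyGy}. We use $\Gamma_X=0.0146$ as the reference, so that all gains are computed in one normalization.

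In the phased array take $f=1/(N\ell)$, that is, $\phi=2\pi/N$. The constant weights $w_j=1$ are then admissible, and $b=a$. Since $|\mu K(\mu\phi)|\ge N|\sin\pi\mu|/\pi$, the mean squared signal is at least $(h^2/8)\,N^2/(2\pi^2)$. The noise is $S_1\|a\|^2/2$, and $\|a\|^2\le n$ by (\ref{abound}). This one combination therefore gives
\begin{equation}
\Gamma\ \ge\ \frac{N^4}{32\pi^4\|a\|^2}\ \ge\ \frac{N^4}{32\pi^4(N-1)} . \label{gammaN}
\end{equation}

The first bound in (\ref{gammaN}) is evaluated by running (\ref{rec}) with $u_p=e^{-2\pi ip/N}$. For $N=12$ the result is
\begin{equation*}
\begin{array}{c|rrrrrrrrrrr}
j&1&2&3&4&5&6&7&8&9&10&11\\ \hline
{\rm Re}\,a_j&-.271&-.438&-.566&-.620&-.581&-.454&-.261&-.046&.146&.269&.287\\
{\rm Im}\,a_j&-.278&-.232&-.097&.095&.301&.476&.580&.590&.507&.352&.166
\end{array}
\end{equation*}
The unused $p=0$ component of $M^Ta=u$, namely $\sum_ja_j/j=-1$, checks the arithmetic. Table \ref{tab} lists the resulting sensitivities. For $N=12$ and $L$ between $0.5$ and $1.6$ light-seconds, the frequency lies between $1.8$ and $0.57$ Hz. The proof mass noise of \cite{SyZyGy}, $3\times10^{-15}\ {\rm m\,s^{-2}\,Hz^{-1/2}}$, then adds less than one part in $10^4$ to $S_Z$.

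\begin{table}[h]
\caption{Sensitivity guaranteed by the single combination $w_j=1$ at $f=1/(N\ell)$. The gain is in strain, relative to $X$ at its best frequency.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Array & $\|a\|^2$ & $\Gamma$ & $5\sigma$, one year & Gain\\ \hline
SyZyGy, $X$ & -- & 0.0146 & $2.9\times10^{-23}$ & 1\\
$N=3$ & $11/9$ & 0.021 & $2.4\times10^{-23}$ & 1.2\\
$N=4$ & 1.451 & 0.057 & $1.5\times10^{-23}$ & 2.0\\
$N=6$ & 1.914 & 0.217 & $7.6\times10^{-24}$ & 3.9\\
$N=12$ & 3.320 & 2.00 & $2.5\times10^{-24}$ & 11.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Limits for arrays of any shape}

Now place telescopes of the same aperture and maximum power at arbitrary fixed positions in one another's far field. Each beam makes a single pass, so there are no resonant arms. Each receiver adds to both field quadratures the white noise that defines $\epsilon$. The emitted fields may depend in any causal way on earlier readouts, which allows every transponding or phasing scheme. Let $m_q$ be the number of transmitters that illuminate receiver $q$. We claim that at every frequency, and for any data processing,
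\begin{equation}
\Gamma\le\frac1{15}\sum_qm_q^2 . \label{upper}
\end{equation}

Normalize the field from transmitter $p$ at receiver $q$ so that $|E_{qp}(t)|\le1/r_{qp}$, where $r_{qp}$ is their distance. The noise spectrum in each quadrature is then $(2\pi\epsilon/\lambda)^2$, with $\lambda$ the laser wavelength. Let $h_{qp}$ be the amplitude of the strain component along the link. The wave changes the optical path by $\delta L_{qp}(t)$, a sinusoid of amplitude at most $r_{qp}|h_{qp}|/2$. The received field changes by
\begin{equation}
\delta E_q=\frac{2\pi i}{\lambda}\sum_pE_{qp}\,\delta L_{qp},\qquad
|\delta E_q|^2\le\Big(\frac{2\pi}\lambda\Big)^2m_q\sum_p\frac{\delta L_{qp}^2}{r_{qp}^2},
\end{equation}
where we used the Cauchy--Schwarz inequality.

Suppose we are told the values of all noises except the receiver noises. This can only increase the Fisher information about the wave amplitude. The emitted fields are then known functions of the past readouts. Conditioned on that past, each new readout is Gaussian, and its mean depends on the wave only through $\delta E_q$. The likelihood is a product of these conditional Gaussians. So, with or without feedback, the Fisher information is the expected time integral of $2\sum_q|\delta E_q|^2$ divided by the one-sided noise spectrum. By the Cram\'er--Rao inequality it bounds the squared signal-to-noise ratio of any data combination. Averaging over time,
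\begin{equation}
{\cal S}\le\frac1{4\epsilon^2}\sum_qm_q\sum_p|h_{qp}|^2 .
\end{equation}
For any link direction, $\langle|h_{qp}|^2\rangle=\frac12h^2\langle(1-\mu^2)^2\rangle=\frac4{15}h^2$. This proves (\ref{upper}).

For $N$ spacecraft with two telescopes each, there are $2N$ receivers and $m_q\le2(N-1)$. In a point-to-point network $m_q\le1$. Therefore
\begin{equation}
\Gamma\le\frac8{15}N(N-1)^2\quad\text{(any array)},\qquad
\Gamma\le\frac{2N}{15}\quad\text{(point-to-point)}. \label{limits}
\end{equation}

The first limit, with (\ref{scaling}), shows that $N^{3/2}$ is the exact scaling of the phased array and that no geometry in this class has a larger exponent.

The second limit covers every set of LISA-type triangles and every ordinary relay chain, with any arm lengths and any TDI combinations. For twelve spacecraft, the number in the four-triangle Big Bang Observer layout \cite{BBO}, it is $1.6$. The phased array has $\Gamma\ge2.00$. The closed-form bound in (\ref{gammaN}) exceeds $2N/15$ whenever $N^3/(N-1)>64\pi^4/15\simeq415.6$, which holds for all $N\ge20$. The margin in $\Gamma$ then grows as $N^2$.

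\section{Discussion}

With SyZyGy's lasers, telescopes and proof masses, a straight array can improve in sensitivity as $N^{3/2}$, where a network of separate links gains at most $N^{1/2}$. The array still senses one polarization, and by (\ref{main}) and (\ref{lwl}) it keeps SyZyGy's low-frequency slope. We have shown the exponent to be optimal, but not the constant: our general lower and upper bounds differ by a factor of about 40 in strain. Detectors with resonant arms, such as DECIGO \cite{DECIGO}, lie outside the comparison.

Perfect phasing is not needed. Suppose beam $p$ reaches receiver $j$ with relative amplitude $\alpha_{jp}$ and a static phase $\chi_{jp}$ with respect to the total field. The weight $1/(j-p)$ in (\ref{M}) is then multiplied by $\alpha_{jp}\cos\chi_{jp}$. If these factors differ from one by at most $\delta$, the change in $M$ has norm at most $2\delta H_n$, and $M$ still annihilates constants. For $2\delta H_n<1$, inequality (\ref{ineq}) therefore holds with $N/n$ replaced by $(\sqrt{N/n}-2\delta H_n)^2$. For $N=12$, phase errors of $0.2$ rad lower $\sqrt{N/n}=1.04$ only to $0.92$.

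A real mission would face further requirements. The following are estimates, not part of the results proved above. They refer to $N=12$, $L=0.5$ light-second, $\lambda=1064$ nm, and a solar orbit of radius $R_\odot=1$ AU and angular velocity $\Omega$.

\begin{itemize}
\item Transverse offsets up to $\rho$ cause phase errors up to $4\pi\rho^2/(\lambda\ell)$. The spacecraft must stay within about half a meter of a line. Holding them on a chord of the orbit takes steady transverse accelerations of order $3\Omega^2L^2/(8R_\odot)\simeq2\times10^{-9}\ {\rm m\,s^{-2}}$, which SyZyGy does not need.

\item On a rotating line, the light path over a distance $r$ contains a term $-\Omega^2r^3/(6c^2)$ that is not additive along the array. It reaches a quarter wavelength at $r=L$, and the lock offsets can absorb only part of it. This limits a fully phased array at 1 AU to about half a light-second. The limit grows in proportion to the orbit radius.

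\item A spacecraft of cross-section $\Sigma$ scatters a forward wave of amplitude about $\Sigma H_n/(\lambda\ell)$ relative to its own beam, or $0.2$ per square meter. The spacecraft should therefore be slender. At fixed length, this effect and the end of the far-field regime eventually stop the $N^{3/2}$ law.

\item Path noise that does not fall with received power gains nothing from phasing. It must be kept below about $2\times10^{-14}\ {\rm m\,Hz^{-1/2}}$ in each spacecraft, and metrology is now needed on all of them. The local readout of LISA Pathfinder reached about $3\times10^{-14}\ {\rm m\,Hz^{-1/2}}$ \cite{LPF}.
\end{itemize}

Whether these requirements can be met together is a question for a mission study. If they can, twelve spacecraft on a line would observe near 1 Hz an order of magnitude more deeply than SyZyGy, with no increase in the power or aperture of any telescope.

\begin{thebibliography}{99}

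\bibitem{AET} J. W. Armstrong, F. B. Estabrook and M. Tinto, Astrophys. J. {\bf 527}, 814 (1999).

\bibitem{TD} M. Tinto and S. V. Dhurandhar, Living Rev. Relativ. {\bf 24}, 1 (2021).

\bibitem{LHH} S. L. Larson, W. A. Hiscock and R. W. Hellings, Phys. Rev. D {\bf 62}, 062001 (2000).

\bibitem{Barke} S. Barke {\it et al.}, ``The Gravitational Wave Observatory Designer: Sensitivity Limits of Spaceborne Detectors,'' arXiv:1411.1260.

\bibitem{SyZyGy} F. B. Estabrook, J. W. Armstrong, M. Tinto and W. Folkner, ``SyZyGy: A Straight Interferometric Spacecraft System for Gravity Wave Observations,'' arXiv:gr-qc/0306071.

\bibitem{CK} Y. Chen and S. Kawamura, Phys. Rev. Lett. {\bf 96}, 231102 (2006), arXiv:gr-qc/0504108.

\bibitem{Berti} E. Berti {\it et al.}, ``deci-Hz Gravitational Wave Observations on the Moon and Beyond,'' arXiv:2602.05923.

\bibitem{BBO} J. Crowder and N. J. Cornish, Phys. Rev. D {\bf 72}, 083005 (2005).

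\bibitem{DECIGO} S. Kawamura {\it et al.}, Class. Quantum Grav. {\bf 28}, 094011 (2011).

\bibitem{Prince} T. A. Prince, M. Tinto, S. L. Larson and J. W. Armstrong, Phys. Rev. D {\bf 66}, 122002 (2002).

\bibitem{HW} W. W. Hansen and J. R. Woodyard, Proc. IRE {\bf 26}, 333 (1938).

\bibitem{XK} L.-L. Xie and P. R. Kumar, IEEE Trans. Inf. Theory {\bf 50}, 748 (2004).

\bibitem{lock} M. Tinto, D. A. Shaddock, J. Sylvestre and J. W. Armstrong, Phys. Rev. D {\bf 67}, 122003 (2003).

\bibitem{Chaibi} W. Chaibi {\it et al.}, Phys. Rev. D {\bf 93}, 021101(R) (2016).

\bibitem{EW} F. B. Estabrook and H. D. Wahlquist, Gen. Relativ. Gravit. {\bf 6}, 439 (1975).

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities}, 2nd ed. (Cambridge University Press, 1952).

\bibitem{LPF} M. Armano {\it et al.}, Phys. Rev. Lett. {\bf 126}, 131103 (2021).

\end{thebibliography}

\end{document}
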